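\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf On the Borel classification of geodesic flows on rank $1$ manifolds and on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bernoulli property classifies a geodesic flow with respect to one invariant measure. We classify geodesic flows with respect to all invariant measures at once. For compact rank $1$ manifolds without focal points, the topological entropy determines the aperiodic part of the flow up to Borel isomorphism, outside a set which is null for every invariant measure. For surfaces no exceptional set is needed, and the metric may be arbitrary: if the entropy is positive, then the entropy and the number of ergodic measures of maximal entropy are complete Borel invariants of the aperiodic part. In particular, two negatively curved surfaces have Borel isomorphic geodesic flows if and only if they have the same length spectrum. In contrast with discrete time, the exact classification fails for general mixing suspensions of full shifts. What makes it true for surfaces is the non-vanishing of the cross ratio.
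\end{abstract}

\section{\bf Introduction}\label{intro}

Two geodesic flows can be compared in several categories, and the answers lie far apart. For negatively curved surfaces, a time preserving homeomorphism between the flows forces the surfaces to be isometric \cite{Ot,Cr}. On the other hand, with respect to the measure of maximal entropy the flow is Bernoulli \cite{OW,Ra}, and by Ornstein's theorem \cite{Or} it then remembers only its entropy.

The second statement has been carried well beyond negative curvature. Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension at least $2$, and let $\phi=(\phi^t)_{t\in\R}$ be the geodesic flow on the unit tangent bundle $SM$. The manifold has {\bf no focal points} if every non-zero Jacobi field with $J(0)=0$ satisfies $\frac{d}{dt}\|J(t)\|^2>0$ for $t>0$. A vector is {\bf regular} if its geodesic has no non-zero parallel perpendicular Jacobi field, and $M$ has {\bf rank $1$} if there is a regular vector.

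In non-positive curvature and rank $1$, Knieper \cite{Kn} proved the uniqueness of the measure of maximal entropy, Babillot \cite{Ba} its mixing, and Call and Thompson \cite{CT} its Bernoulli property. Without focal points, uniqueness is due to Liu, Wang and Wu \cite{LWW}. Liu, Liu and Wang \cite{LLW} proved mixing, and the Bernoulli property for surfaces. Higher dimensions were completed in \cite{CKP,Wu}.

\begin{theorem}[cf. \cite{LWW,LLW,CKP,Wu}]\label{known}
On a compact rank $1$ manifold without focal points, the geodesic flow has positive entropy and a unique measure of maximal entropy $\mu_{\max}$. This measure is Bernoulli and is carried by the regular vectors.
\end{theorem}

An isomorphism provided by Ornstein's theorem ignores all the other invariant measures, and all the orbits which are typical for none of them. The category that retains them is the Borel category. In discrete time it is well understood. Hochman showed that the aperiodic parts of mixing subshifts of finite type are classified by entropy, first up to sets which are null for all invariant measures \cite{H1} and then exactly \cite{H2}. Boyle and Buzzi \cite{BB} treated surface diffeomorphisms. Quas and Soo \cite{QS} proved that time-one maps of weakly mixing suspension flows contain all aperiodic ergodic systems of smaller entropy, and Chandgotia and Meyerovitch \cite{CM} obtained general embedding theorems from specification.

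For flows, times have to be matched exactly, although return times vary continuously and depend on the whole itinerary. Rudolph \cite{Ru} and, in the Borel category, Slutsky \cite{Sl} solved a problem of this kind when they constructed cross sections with two return times. Our corrections of time on a sequence of scales are inspired by their work, and the Cantor--Bernstein scheme which turns embeddings into isomorphisms is Hochman's. To our knowledge, the Borel classification of geodesic flows was not known even for hyperbolic surfaces.

A {\bf Borel flow} is a Borel action of $\R$ on a standard Borel space. It is {\bf free} if it has no periodic or fixed point. The {\bf aperiodic part} of a flow is the complement of these points. An {\bf embedding} is an injective Borel map commuting with the flows, and an {\bf isomorphism} is a bijective embedding. An invariant Borel set is {\bf null} if it carries no invariant probability measure, and {\bf full} if its complement is null. All invariant measures below are probabilities.

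The results are stated in Section \ref{main}. Section \ref{borel} collects tools on Borel flows. Section \ref{coding} extracts from a measure of maximal entropy a supply of orbit segments, and Section \ref{cross} concerns the cross ratio. The main theorems are proved in Sections \ref{proof1} and \ref{proof2}.

\section{\bf Main results}\label{main}

Our first theorem holds in every dimension.

\begin{theorem}\label{A}
Let $M$ be a compact rank $1$ manifold without focal points, and let $h$ be the topological entropy of its geodesic flow.
\begin{enumerate}
\item Every free Borel flow whose ergodic measures all have entropy less than $h$ has a full subset which embeds in the geodesic flow.
\item If $M'$ is another such manifold, of any dimension, with the same entropy, then the aperiodic parts of the two geodesic flows have isomorphic full subsets.
\end{enumerate}
\end{theorem}

Thus a single map identifies all the aperiodic invariant measures of the two flows. For surfaces we obtain an exact classification, with no assumption on the curvature. It applies to all smooth Reeb flows in dimension three with positive entropy. By Dinaburg's theorem, these include the geodesic flow of every smooth metric on a compact surface of genus greater than $1$.

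\begin{theorem}\label{B}
Let $\phi,\phi'$ be $C^\infty$ Reeb flows on closed $3$-manifolds, with positive topological entropies $h,h'$.
\begin{enumerate}
\item Every free Borel flow whose ergodic measures all have entropy less than $h$ embeds in $\phi$.
\item The aperiodic parts of $\phi$ and $\phi'$ are isomorphic if and only if $h=h'$ and the two flows have the same number of ergodic measures of maximal entropy.
\end{enumerate}
\end{theorem}

By the {\bf length spectrum} we mean the function which assigns to $t>0$ the cardinality of the set of closed orbits of least period $t$.

\begin{corollary}\label{C}
\begin{enumerate}
\item Two compact surfaces of genus greater than $1$ without focal points have isomorphic geodesic flows if and only if they have the same entropy and the same length spectrum.
\item Two compact negatively curved surfaces have isomorphic geodesic flows if and only if they have the same length spectrum.
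\item The geodesic flows of two compact negatively curved manifolds have isomorphic full subsets if and only if the length spectra agree.
\end{enumerate}
\end{corollary}

For example, the isospectral non-isometric surfaces of Vign\'eras \cite{Vi} have geodesic flows which are Borel isomorphic but not topologically conjugate.

Hochman's exact theorem needs only hyperbolicity and mixing. This is no longer so in continuous time.

\begin{theorem}\label{D}
There is a suspension of the full $2$-shift with a H\"older roof function, whose unique measure of maximal entropy is Bernoulli, and in which the horocycle flow of a compact hyperbolic surface does not embed. Its aperiodic part is not isomorphic to that of any flow in Theorem \ref{B}.
\end{theorem}

So removing the null sets requires geometric information. We do not know whether they can always be removed from Theorem \ref{A} when $\dim M\geq3$.

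\section{\bf Some properties of Borel flows}\label{borel}

A {\bf cross section} of a free Borel flow $(Y,\psi)$ is a Borel set $E$ which every orbit visits at a discrete set of times, unbounded in both directions. We write $t:E\to(0,\infty)$ for the return time and $S$ for the return map, an aperiodic Borel automorphism. The orbits of $S$ are ordered copies of $\Z$, so we may speak of intervals in them. An $S$-invariant measure $\nu$ with $\int t\,d\nu<\infty$ induces an invariant measure of the flow, of entropy $h_\nu(S)/\int t\,d\nu$ by Abramov's formula.

\begin{proposition}\label{facts}
Let $(Y,\psi)$ be a free Borel flow and $(E,S)$ an aperiodic Borel automorphism.
\begin{enumerate}
\item {\rm(cf. \cite{Wa,Sl})} For $0<a<b$, the flow has a cross section with $a\le t\le b$.
\item {\rm(marker lemma, cf. \cite{H2,Sl})} For $N\geq1$, there is a Borel partition of the orbits of $S$ into intervals having between $N$ and $2N$ points.
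\item {\rm(Hochman \cite{H2})} If $\sup_\nu h_\nu(S)<\log k$, there is a Borel map $d:E\to\{1,\dots,k\}$ such that $y\mapsto(d(S^iy))_{i\in\Z}$ is injective. If $S$ has no invariant measure, one can take $k=2$. We call $d$ a generator.
\item {\rm(cf. \cite{Va})} On a full subset of $Y$ there is an invariant Borel map $y\mapsto\mu_y$ to the ergodic measures, such that $\mu\{y:\mu_y=\mu\}=1$ for every ergodic $\mu$. The entropy of $\mu_y$ is a Borel function of $y$.
\end{enumerate}
\end{proposition}

The next lemma shows that it is enough to match times up to a bounded error.

\begin{lemma}\label{sync}
Let $E$ be a cross section of $(Y,\psi)$ and $(V,\phi)$ a Borel flow. Let $f_0:E\to V$ and $R:E\to(0,\infty)$ be Borel maps with $\phi^{R(y)}f_0(y)=f_0(Sy)$. Suppose that the sums $\sum_{0\le i<n}(R-t)(S^iy)$ are bounded for each $y$. Then there is an equivariant Borel map $f:Y\to V$ such that $f(y)$ lies on the orbit of $f_0(y)$ for $y\in E$. If $f_0$ sends distinct orbits into distinct non-periodic orbits, then $f$ is an embedding.
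\end{lemma}
\begin{proof}
Let $U(y)$ be the upper limit of these sums. Then $U-U\circ S=R-t$. Hence $f(\psi^sy)=\phi^{s+U(y)}f_0(y)$, for $y\in E$ and $s\in\R$, is well defined and equivariant. The last assertion follows from equivariance.
\end{proof}

\begin{lemma}\label{CB}
\begin{enumerate}
\item If each of two Borel flows has a full subset which embeds in the other, then they have isomorphic full subsets.
\item Suppose that every free Borel flow without invariant measures embeds in $Z$. Then $Z\sqcup N$ is isomorphic to $Z$ for every such flow $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The preimage of a null set under an embedding is null. Remove from both domains all iterated preimages of the two exceptional sets. This leaves full sets which embed in each other, and the Cantor--Bernstein construction gives an equivariant Borel bijection.

(2) Embed $N\times\mathbb N$ in $Z$, and shift the copies of $N$ by one place.
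\end{proof}

\section{\bf Measures of maximal entropy and their coding}\label{coding}

In this section $\phi$ is a smooth flow without fixed points on a closed manifold $V$, with speed at most $1$ in an auxiliary metric. We fix a weakly mixing invariant measure $\mu$ of entropy $h>0$ which is {\bf hyperbolic}, that is, its Lyapunov exponents transverse to the flow are non-zero.

This covers both of our settings. Without focal points, the two Green bundles are transverse along regular geodesics \cite{Eb}, so $\mu_{\max}$ is hyperbolic \cite{Ar}. A Reeb flow as in Theorem \ref{B} has a measure of maximal entropy \cite{Ne}, and at most countably many ergodic ones \cite{LS}. Each of these is Bernoulli \cite{LLS}, and is hyperbolic by Ruelle's inequality.

\begin{proposition}[cf. Lima--Sarig \cite{LS}; Araujo--Lima--Poletti \cite{ALP}]\label{code}
There are a countable Markov shift $(\Sigma,\sigma)$, a H\"older function $r$ on $\Sigma$ bounded between positive constants, and a H\"older equivariant map $\pi$ from the suspension $\Sigma_r$ to $V$, with the following properties. Let $\Sigma_r^\#$ be the suspension of the set of sequences in which some symbol occurs infinitely often in the future, and some symbol infinitely often in the past. Then $\pi$ is finite-to-one on $\Sigma_r^\#$, and $\mu(\pi\Sigma_r^\#)=1$.
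\end{proposition}

Averaging over the fibres and taking an ergodic component, we obtain an ergodic lift $\hat\mu$ of $\mu$. Fix a symbol $a$ whose cylinder has positive measure. A {\bf loop} is an admissible word which starts with $a$ and may be followed by $a$. Loops can be concatenated freely.

Since $h>0$, infinitely many periodic orbits of $\Sigma$ pass through $a$. As $\pi$ is finite-to-one on them, there are loops $p,q$ whose periodic sequences project to distinct closed orbits $P,Q$. Let $\tau,\tau_q$ be their periods in $\Sigma_r$.

The {\bf duration} of a word in a sequence is the sum of $r$ over its positions. If two sequences share a word and $n\geq0$ further symbols on each side, its two durations differ by at most $K\theta^n$, for constants $K$ and $\theta<1$. So for a loop $W$ we can define
$$\lambda(W)=\lim_{n\to\infty}\big(\text{duration of $p^nWp^n$ in $p^\infty Wp^\infty$}-2n\tau\big).$$
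Clearly $\lambda(Wp)=\lambda(pW)=\lambda(W)+\tau$. After increasing $K$ and $\theta<1$, the duration of $W$ in any sequence is within $K$ of $\lambda(W)$, and
\begin{equation}\label{add}
|\lambda(WW')-\lambda(W)-\lambda(W')|\le K\theta^n\quad\text{if $W$ ends with $p^n$}.
\end{equation}
To see \eqref{add}, cut the word in the middle of $p^n$.

Far from the ends of a common word, two sequences have exponentially close roofs and images. Hence for every $\rho>0$ there is $B$ with the following property. Suppose a word of duration $D$ occurs in two sequences, and $v,v'\in V$ are the points where their orbits reach its end. Then, for some $|s|\le B$,
\begin{equation}\label{shadow}
d(\phi^{s-t}v',\phi^{-t}v)<\rho\qquad(B\le t\le D-B).
\end{equation}

\begin{lemma}\label{dense}
The numbers $\lambda(w)$, where $w$ is a loop, are dense modulo $\tau$.
\end{lemma}
\begin{proof}
Applying \eqref{add} to $wp^nw'$, we see that their closure in $\R/\tau\Z$ is a semigroup, hence a closed subgroup. If it is not the whole circle, all $\lambda(w)$ lie in $c\Z$ for some $c>0$. So does the period of $w^\infty$, which is $\lim_j(\lambda(w^{j+1})-\lambda(w^j))$.

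The sequences visiting $a$ infinitely often in both directions form a set $\Sigma'$ of full measure. Its first return map to $a$ is a full shift on countably many letters, and the variations of the induced roof are at most $K\theta^n$. The Liv\v sic theorem, whose proof by a dense orbit applies unchanged, gives a Borel function $\Phi$ of modulus $1$ on $\Sigma'_r$ which is multiplied by $e^{2\pi is/c}$ under the time $s$ map.

For $\mu$-almost every $x$, the set $\pi^{-1}(x)\cap\Sigma'_r$ is finite and non-empty, and by ergodicity its cardinality $N$ is constant. The product of $\Phi$ over this set is an eigenfunction of $\mu$ with frequency $2\pi N/c$. This contradicts weak mixing.
\end{proof}

The map $\pi$ need not be injective. We next produce words which can be read off from the orbit in $V$, even when arbitrary loops are inserted between them.

\begin{lemma}\label{read}
Let $0<\delta<1/100$. There is an integer $m$ such that, for all large $T$, there is a set $\mathcal D$ of at least $e^{(h-2\delta)T}$ loops, with $\lambda(u)\le(1+\delta)T+K$ for $u\in\mathcal D$, having the following property. Call a loop
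$$b=u\,p^m\,q^N\,g\,p^{N'}$$
a {\bf block} with label $u$ if $u\in\mathcal D$, $g$ is a loop, and for some $\Lambda\geq4\delta T$,
$$|N\tau_q-\Lambda|\le\tau_q,\qquad\lambda(g)\le\Lambda/10,\qquad N'\tau\geq\Lambda.$$
Then the orbit in $V$ of a bi-infinite concatenation of blocks determines the sequence of labels up to a shift. If the orbit is periodic, so is this sequence.
\end{lemma}
\begin{proof}
Let $Z=\{(\omega,s):\omega_0=a,\ 0\le s<\inf r\}$. Choose $\rho$ so small that $d(P,Q)>4\rho$ and the $3\rho$-neighborhood of $Q$ has measure less than $\delta$. By Katok's entropy formula \cite{Ka}, we may also require that for large $T$ at least $e^{(h-\delta)T}$ Bowen balls of radius $3\rho$ and length $T$ are needed to cover any set of $\mu$-measure at least $\hat\mu(Z)/2$. By \eqref{shadow}, choose $m$ so that every orbit comes within $\rho$ of $P$ during $p^m$. Below, $O(1)$ is independent of $T$ and of the blocks.

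\vspace{1ex}
$\bullet$ {\bf The labels.} Call $\omega$ with $\omega_0=a$ good if two conditions hold. Its backward orbit visits the symbol $a$ at a time in $[T,(1+\delta)T]$, and until then it spends time at most $2\delta T$ within $3\rho$ of $Q$. By the ergodic theorem, for large $T$ the good sequences account for half of $Z$. Each of them determines a loop $u$, running from that visit to time $0$, and a point $v=\pi(\omega,0)$.

Let $B'\geq B$ be a constant to be fixed. Say that $v,v'$ conflict if, possibly after exchanging them, there is $|s|\le B'$ with $d(\phi^{s-t}v',\phi^{-t}v)<2\rho$ for $B'\le t\le T-B'$. Take a maximal family of good sequences without conflicts, and let $\mathcal D$ be the set of their loops. These loops are distinct, by \eqref{shadow}.

By maximality, the image of the good part of $Z$ is covered by $O(1)|\mathcal D|$ Bowen balls of radius $3\rho$ and length $T-O(1)$, centered at time shifts of the chosen points. Hence $|\mathcal D|\geq e^{(h-2\delta)T}$ for large $T$.

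\vspace{1ex}
$\bullet$ {\bf Locating the blocks.} An excursion of an orbit is a maximal time interval spent in the open $2\rho$-neighborhood of $Q$. It is long if its length is at least $3\delta T$. A long excursion $(t_0,t_0+R)$ hides the excursions which start in $(t_0,t_0+1.5R]$.

Consider a block in a concatenation. The orbit is within $\rho$ of $P$ at some time during $p^m$, and throughout $p^{N'}$ except for a time $O(1)$ at the ends. So excursions near $u$ have length at most $2\delta T+O(1)$, and are not long.

One long excursion covers $q^N$ up to $O(1)$. Call it the main one. It starts within $O(1)$ of the end of $u$, and its length lies between $\Lambda-O(1)$ and $1.1\Lambda+O(1)$. Every other long excursion of the block lies within $O(1)$ of the time occupied by $g$, so it is hidden by the main one. Measured from the start of $q^N$, the excursions of the block hide only times up to $1.65\Lambda+O(1)$, while the block lasts at least $2\Lambda-O(1)$. Therefore the main excursions are exactly the long excursions which are not hidden, and the orbit determines them.

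\vspace{1ex}
$\bullet$ {\bf Reading the labels.} Suppose two concatenations give the same orbit, and $u,u'$ precede the same main excursion. They end within $O(1)$ of each other. By \eqref{shadow}, the corresponding points $v,v'$ conflict, provided $B'$ was chosen larger than the constants $O(1)$ of the previous step, which do not depend on $B'$. Thus $u=u'$. Applying this to a shift of the orbit by a period gives the last assertion.
\end{proof}

\section{\bf The cross ratio}\label{cross}

Now let $\phi$ be a Reeb flow as in Theorem \ref{B}, with contact form $\alpha$. Positive entropy yields a hyperbolic closed orbit with a transverse homoclinic orbit (Katok \cite{Ka}; for flows see \cite{LS,BCL}). By the Smale--Birkhoff theorem, $\phi$ has a compact hyperbolic set conjugate to a suspension of $\{0,1\}^\Z$ with H\"older roof, whose base lies in a small transverse disc $\Pi$ (cf.~\cite{FH}).

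Let $\Delta$ be a large number, to be fixed in Section \ref{proof2}, and let $\ell=4\Delta$. Consider the alphabet $\mathcal A=\{0,1\}^5$, with letters $x=(d,j_1,j_2,j_3,j_4)$. Represent $x$ by the word $10^{n(x)}$, where the $32$ integers $n(x)$ are distinct. A concatenation of such words determines its letters, so a suspension of $\mathcal A^\Z$ embeds in $\phi$. Let $R$ be its roof. We can choose the $n(x)$ so that
\begin{equation}\label{roof}
\big|R(\omega)-\ell-\Delta(j_1+j_2-j_3-j_4)\big|\le B_0\quad\text{when }\omega_0=(d,j_1,j_2,j_3,j_4),
\end{equation}
and
\begin{equation}\label{holder}
|R(\omega)-R(\omega')|\le B_0\theta_0^n\quad\text{when $\omega,\omega'$ agree on $[-n,n]$, $n\geq0$}.
\end{equation}
Here $B_0$ and $\theta_0<1$ are independent of $\Delta$.

A {\bf site} is a pair $(i,l)\in\Z\times\{1,2,3,4\}$, and $i$ is its position. Distances and intervals refer to positions. For a finite set $F$ of sites, let $\omega^F$ be obtained by flipping the bit $j_l$ of $\omega_i$ for each $(i,l)\in F$. The {\bf effect} of $F$ is
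$$e_\omega(F)=\sum_{i\in\Z}\big(R(\sigma^i\omega^F)-R(\sigma^i\omega)\big).$$
For disjoint $F,G$ we have $e_\omega(F\cup G)=e_\omega(F)+e_{\omega^F}(G)$. Define the {\bf cross ratio}
$$Cr_\omega(F,G)=e_\omega(F\cup G)-e_\omega(F)-e_\omega(G).$$
For a geodesic flow without focal points this is, up to sign, the cross ratio of four points at infinity used in \cite{Ba,LLW}. Its interpretation as an area is classical (cf.~\cite{Ot,KB}).

\begin{proposition}\label{nonzero}
There is $L_0$ such that $Cr_\omega(F,G)\neq0$ for every $\omega$, whenever $F,G$ are non-empty and $G$ lies at least $L_0$ positions to the right of $F$. If moreover $F\cup G$ has diameter at most $D$, then $|Cr_\omega(F,G)|$ has a positive lower bound depending only on $D$.
\end{proposition}
\begin{proof}
Put the origin halfway between $F$ and $G$. Let $z,z^F,z^G,z^{FG}\in\Pi$ be the points coded by $\omega,\omega^F,\omega^G,\omega^{F\cup G}$. They are distinct, and they are close to each other if $L_0$ is large. The pairs $z,z^F$ and $z^G,z^{FG}$ lie on local stable curves in $\Pi$. The pairs $z,z^G$ and $z^F,z^{FG}$ lie on local unstable curves. A local stable curve meets a local unstable curve at most once, and distinct curves of the same kind are disjoint. So the four arcs form a simple closed curve $z\to z^F\to z^{FG}\to z^G\to z$.

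The form $d\alpha$ vanishes on a surface swept out by flow lines, and $\alpha$ measures time along the flow. Flow a stable arc forward and apply Stokes' theorem. For the arc from the point coded by $\xi$ to the point coded by $\xi'$, this gives
$$\int\alpha=\sum_{i\geq0}\big(R(\sigma^i\xi)-R(\sigma^i\xi')\big).$$
For an unstable arc, flowing backward gives $\int\alpha=\sum_{i<0}(R(\sigma^i\xi')-R(\sigma^i\xi))$. The sum over the four sides is $Cr_\omega(F,G)$. It is therefore, up to sign, the $d\alpha$-area enclosed by the curve. This is non-zero because $d\alpha$ is an area form on $\Pi$.

Finally, $Cr_\omega(F,G)$ is continuous on the compact space $\mathcal A^\Z$, and up to translation there are finitely many pairs $F,G$ of diameter at most $D$.
\end{proof}

\section{\bf The proof of the classification modulo null sets}\label{proof1}

\begin{proposition}\label{universal}
Let $\phi,\mu,h$ be as in Section \ref{coding}. A free Borel flow $(Y,\psi)$ whose ergodic measures all have entropy less than $h$ has a full subset which embeds in $\phi$.
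\end{proposition}
\begin{proof}
Suppose first that all these entropies are at most some $h'<h$. Choose $\delta$ with
$$h'\,\frac{1+15\delta}{1-\delta}<h-2\delta,$$
and apply Lemma \ref{read} with $T$ large. For $k\geq0$ let $\eps_k=2^{-k}$, and choose $n_k$ with $K\theta^{n_k}\le\eps_k$. By Lemma \ref{dense}, there is a finite set $\mathcal W_k$ of loops whose values of $\lambda$ are $\eps_k$-dense modulo $\tau$. Choose $\Lambda_k$ increasing to infinity, with $\Lambda_k\geq n_k\tau$ and $\Lambda_k\geq10\lambda(p^{n_k}w)$ for all $w\in\mathcal W_k$. Since $T$ is large, we can take $\Lambda_0=4\delta T$.

\vspace{1ex}
$\bullet$ {\bf A cross section with occasional long gaps.} Start with a cross section $C$ whose return times lie in $[(1+14\delta)T,(1+15\delta)T]$. For $k\geq1$ choose an integer $m_k\geq3\Lambda_k/T$. Partition the orbits in $C$ into intervals of at least $2^km_k/\delta$ points, and delete the first $m_k$ points of each interval. Let $E$ be the set of points which are never deleted.

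Every invariant measure on $C$ gives $E$ mass at least $1-\delta$. So the orbits along which $E$ has lower density at least $1-\delta$ in $C$, in both directions, form a full set. We restrict to this set, where $E$ is a cross section.

By the ergodic theorem, every invariant measure $\nu$ of the return map $S$ of $E$ satisfies $\int t\,d\nu\le(1+15\delta)T/(1-\delta)$. Abramov's formula gives $\sup_\nu h_\nu(S)<\log|\mathcal D|$. Hence there is a generator $u:E\to\mathcal D$.

The {\bf level} of $y\in E$ is the largest $k$ with $t(y)\geq(1+2\delta)T+3\Lambda_k$. It is defined for every $y$. Because of the deletions, the levels are unbounded along every backward orbit.

\vspace{1ex}
$\bullet$ {\bf Choosing the blocks.} Index an orbit of $S$ by $\Z$, and write $t_i,k_i,u_i$ for the return times, levels and labels. The parent $i^*$ of $i$ is the largest index less than $i$ whose level exceeds $k_i$. Iterated parents are called ancestors.

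We choose blocks $b_i$ with label $u_i$ and $\Lambda=\Lambda_{k_i}$ such that
\begin{equation}\label{parent}
|D(i^*,i)|\le2\eps_{k_i},\qquad\text{where}\quad D(i,i')=\lambda(b_{i+1}\cdots b_{i'})-\sum_{i<l\le i'}t_l.
\end{equation}
Each $b_l$ ends with $p^{n_{k_l}}$. So by \eqref{add}, $D(i,i')$ differs from $D(i,l)+D(l,i')$ by at most $\eps_{k_l}$. Levels increase strictly along a chain of ancestors. Thus \eqref{parent} implies
\begin{equation}\label{ancestor}
|D(i',i)|\le3\sum_k\eps_k=6\quad\text{for every ancestor $i'$ of $i$}.
\end{equation}

The construction is by induction on $i-i^*$. If $i^*<l<i$, then $l^*\geq i^*$, so $b_l$ has already been chosen. Moreover $i^*$ equals $i-1$ or is an ancestor of it, so $|D(i^*,i-1)|\le6$. Put $k=k_i$, choose $N$ with $|N\tau_q-\Lambda_k|\le\tau_q$, and let
$$W=b_{i^*+1}\cdots b_{i-1}\,u_i\,p^mq^Np^{n_k}.$$
There are $w\in\mathcal W_k$ and $N'\in\Z$ with
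$$\Big|\lambda(W)+\lambda(w)+N'\tau-\sum_{i^*<l\le i}t_l\Big|\le\eps_k.$$
Then
$$N'\tau\geq t_i-(1+\delta)T-1.1\Lambda_k-O(1)\geq\Lambda_k.$$
So $b_i=u_ip^mq^N(p^{n_k}w)p^{N'}$ is a block, and \eqref{add} gives \eqref{parent}. Taking the first possible choice in a fixed enumeration makes the construction Borel and independent of the indexing.

\vspace{1ex}
$\bullet$ {\bf The embedding.} Let $f_0(y)$ be the point of $V$ at which the concatenation $\cdots b_{-1}b_0b_1\cdots$ starts the block belonging to $y$, and let $R(y)$ be the duration of that block. Any two indices have a common ancestor, so $|D(i,i')|\le13$ by \eqref{ancestor}. The sums of $R-t$ are therefore bounded by $13+K$. By Lemma \ref{read}, and since $u$ is a generator, $f_0$ sends distinct orbits into distinct non-periodic orbits. Lemma \ref{sync} gives an embedding.

In general, choose $0=h_0<h_1<\cdots$ tending to $h$. Split a full subset of $Y$ into the sets $Y_n$ on which the entropy of $\mu_y$ lies in $[h_{n-1},h_n)$, and embed a full subset of each $Y_n$. The intersection of two of the images is null, because an ergodic measure on it would have entropy in two disjoint intervals. Removing the preimages of these intersections completes the proof.
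\end{proof}

\begin{proposition}\label{almost}
Let $\phi,\phi'$ be smooth flows without fixed points on closed manifolds, with the same topological entropy $h>0$. Suppose that they have the same non-zero, at most countable, number of ergodic measures of maximal entropy, and that all of these are hyperbolic and Bernoulli. Then their aperiodic parts have isomorphic full subsets.
\end{proposition}
\begin{proof}
By Proposition \ref{facts}(4), a full subset of the aperiodic part of $\phi$ is the disjoint union of invariant Borel sets $Z_<$ and $Z_\mu$. Here $Z_<$ carries the ergodic measures of entropy less than $h$, and for each ergodic measure $\mu$ of maximal entropy, $Z_\mu$ carries only $\mu$. Decompose $\phi'$ in the same way.

By Proposition \ref{universal}, a full subset of $Z_<$ embeds in $\phi'$. Embeddings preserve entropy, so we may assume that its image lies in $Z'_<$. By symmetry and Lemma \ref{CB}(1), $Z_<$ and $Z'_<$ have isomorphic full subsets.

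Pair the remaining measures. Ornstein's theorem \cite{Or} gives an isomorphism for each pair $\mu,\mu'$, and it can be realized by a Borel isomorphism between invariant sets of measure one (cf.~\cite[Appendix B]{Zi}). We may take these inside $Z_\mu$ and $Z'_{\mu'}$, where they are full.
\end{proof}

\noindent\emph{Proof of Theorem \ref{A}}.
By Theorem \ref{known} and the beginning of Section \ref{coding}, $\mu_{\max}$ is unique, hyperbolic and Bernoulli. Apply Propositions \ref{universal} and \ref{almost}. \qed

\section{\bf The exact classification}\label{proof2}

The long gaps used above cannot be arranged on every orbit, as the proof of Theorem \ref{D} will show. We replace them by corrections spread over many isolated sites.

\begin{proposition}\label{null}
Let $\phi$ be a Reeb flow as in Theorem \ref{B}. Every free Borel flow without invariant measures embeds in $\phi$.
\end{proposition}

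We use the suspension of $\mathcal A^\Z$ from Section \ref{cross}. Take a cross section $E$ of the given flow with $\ell\le t\le\ell+1$. Its return map has no invariant measure, so it has a generator $d:E\to\{0,1\}$.

A {\bf configuration} is a map $j:E\times\{1,2,3,4\}\to\{0,1\}$. Together with $d$, it writes a sequence in $\mathcal A^\Z$ along each orbit of $S$. Thus sites, flips $j^F$ and effects $e_j(F)$ make sense along the orbit. For an interval $I$, let $D_j(I)$ be the sum of $R-t$ over $I$.

The sequence determines $d$. So, by Lemma \ref{sync}, it suffices to find a Borel configuration for which $D_j$ is bounded.

Summing \eqref{holder}, we obtain a function $\kappa(L)$, defined for $L\geq1$, decreasing to $0$ and independent of $\Delta$, with three properties.
\begin{enumerate}
\item[(a)] If $j,j'$ differ only at distance at least $L$ from $I$, then $|D_j(I)-D_{j'}(I)|\le\kappa(L)$.
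\item[(b)] If $F$ is at distance at least $L$ from the complement of $I$, then
$$|D_{j^F}(I)-D_j(I)-e_j(F)|\le\kappa(L).$$
\item[(c)] If $j,j'$ differ only at distance at least $L$ from the smallest interval containing $F$, then $|e_j(F)-e_{j'}(F)|\le\kappa(L)$.
\end{enumerate}
For (c), treat separately the positions within $L/2$ of that interval and the remaining ones.

A {\bf stage of scale $s$} consists of the following Borel data: a configuration $j$, a partition of the orbits into intervals of bounded length, called {\bf cells}, and four disjoint sets of sites in each cell, called {\bf switches}. Two switches in each cell are declared positive and two negative. A configuration is {\bf admissible} if it is obtained from $j$ by flipping some of the switches. We require:
\begin{enumerate}
\item[(S1)] In every admissible configuration, the effect of an unflipped switch lies in $[4s,6s]$ if it is positive, and in $[-6s,-4s]$ if it is negative.
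\item[(S2)] $|D_j(J)|\le s$ for every cell $J$.
\item[(S3)] For some $L$ with $\kappa(L)\le s/100$, every switch is at distance at least $L$ from the complement of its cell.
\end{enumerate}
In each cell we set aside one switch of each sign, and call these two {\bf spare}.

For the initial stage, take $j=0$, single positions as cells, single sites as switches, $s=\Delta/5$ and $L=1$. By \eqref{roof}, the conditions hold when $\Delta$ is large compared with $B_0$ and $\kappa(1)$. We fix such a $\Delta$.

An {\bf initial part} of a union of switches is its part to the left of some cell boundary. The cross ratio enters through the following lemma.

\begin{lemma}\label{tune}
Given a stage of scale $s$ and $0<\eta<s$, there is $N$ with the following property. Let $j'$ be admissible, with no spare switch flipped, and let $|u|\le8s$. Then any $N$ consecutive cells contain a union $F$ of spare switches such that $|e_{j'}(F)-u|\le\eta$, and every initial part of $F$ has effect at most $30s$ in absolute value.
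\end{lemma}
\begin{proof}
Write $e=e_{j'}$, and choose $L_1\geq L_0$ with $\kappa(L_1)\le\eta/100$.

\vspace{1ex}
$\bullet$ {\bf A set of small effect.} In every $(L_1+1)$-th cell choose a spare switch $F_i$, and put $x_i=e(F_1\cup\dots\cup F_i)$. Choosing the sign of $F_i$ opposite to that of $x_{i-1}$, we get $|x_i|\le6s$ from (S1). Among the first $\lceil1200s/\eta\rceil+2$ values there are $i<i'$ with $|x_{i'}-x_i|\le\eta/100$. By (c), the non-empty set $A=F_{i+1}\cup\dots\cup F_{i'}$ satisfies $|e(A)|\le\eta/50$, and its initial parts have effects at most $13s$ in absolute value.

\vspace{1ex}
$\bullet$ {\bf A set of small non-zero effect.} Repeat the construction, starting $L_1$ cells further to the right, to obtain $A'$. The diameter of $A\cup A'$ is bounded in terms of the stage and $\eta$. By Proposition \ref{nonzero} and (c),
$$3c\le|e(A\cup A')-e(A)-e(A')|\le\eta/100,$$
where $c>0$ depends only on the stage and $\eta$. So one of $A$, $A'$, $A\cup A'$ is a set $H$ with
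$$c\le|e(H)|\le\eta/20.$$
Its initial parts have effects at most $14s$ in absolute value.

\vspace{1ex}
$\bullet$ {\bf Reaching $u$.} Choose $L_2$ with $\kappa(L_2)\le c/2$, and an integer $n\geq40s/c$. Leave the first two cells unused. To their right construct $2n$ sets $H$ as above, separated from each other and from those cells by at least $L_2$ positions. This takes a bounded number $N$ of cells.

At least $n$ of the effects $e(H)$ have the same sign, say positive; the other case is symmetric. Start with the negative spare switches of the first two cells, whose union has effect in $[-12s,-8s]$. Then add the positive sets $H$ from left to right. By (c), each addition raises the effect by an amount between $c/2$ and $\eta/10$. Since $nc/2\geq20s$, the effect reaches or passes $u$, and we stop the first time it does. Every initial part has effect at most $12s+14s+c/2\le30s$ in absolute value.
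\end{proof}

\noindent\emph{Proof of Proposition \ref{null}}.
Given a stage of scale $s$, we construct one of scale $s'=s/2$. Take $N$ from Lemma \ref{tune} for $\eta=s'/10$, and $L'$ with $\kappa(L')\le s'/100$. By Proposition \ref{facts}(2), group the old cells into new cells made of between $N_1$ and $2N_1$ old ones, where $N_1=5N+6L'$. Each new cell contains five windows of $N$ old cells, separated from each other and from its ends by at least $L'$ positions. All choices below are made from finite sets by a fixed rule, so they are Borel.

\vspace{1ex}
$\bullet$ {\bf First pass.} In a new cell, run through the old cells $J_1,J_2,\dots$ from left to right, keeping the configuration outside the new cell equal to $j$. In $J_i$ flip one non-spare switch, whose sign is opposite to the current sign of $D(J_1\cup\dots\cup J_i)$.

After this flip, $|D(J_1\cup\dots\cup J_i)|\le7s$. Indeed, by induction, (S2) and (a), this quantity is at most $8.01s$ before the flip. By (S1) and (b), the flip moves it by an amount between $3.99s$ and $6.01s$ towards the other sign.

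Perform these flips in all new cells, and call the result $j'$. By (a),
\begin{equation}\label{steer}
|D_{j'}(J_1\cup\dots\cup J_i)|\le8s\quad\text{for all }i.
\end{equation}

\vspace{1ex}
$\bullet$ {\bf Second pass.} In the five windows of a new cell $J$, apply Lemma \ref{tune} to $j'$ with the targets
$$u=-D_{j'}(J),\quad 5s',\quad5s',\quad-5s',\quad-5s'.$$
This gives sets $F_0,\dots,F_4$. The new configuration is $j'$ with all the sets $F_0$ flipped, and the new switches are $F_1,\dots,F_4$. Condition (S3) holds with $L'$. Condition (S2) follows from (a) and (b), and (S1) follows from (c).

\vspace{1ex}
$\bullet$ {\bf The limit.} Iterating, we obtain stages of scales $s_k=2^{-k}s_0$. A site which has been flipped belongs to no later switch. So the configurations converge pointwise to a Borel configuration $j_\infty$. New switches are unions of unflipped old ones, so $j_\infty$ is admissible for every stage.

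Let $I$ be an initial union of stage $k$ cells in a stage $k+1$ cell, and let $j'$ be the intermediate configuration between these stages. Inside $I$, the configuration $j_\infty$ is obtained from $j'$ by flipping initial parts of at most five sets $F_0,\dots,F_4$. Outside $I$, the two differ only in stage $k$ switches. By \eqref{steer}, Lemma \ref{tune} and (a)--(c),
$$|D_{j_\infty}(I)|\le200s_k.$$
An initial interval of a cell of any stage is a disjoint union of such intervals, at most one for each $k$. Hence $|D_{j_\infty}|\le400s_0$ on it, and $|D_{j_\infty}|\le800s_0$ on any interval contained in a cell.

The lengths of the cells tend to infinity, so each orbit has at most one cell boundary common to all stages. Every interval is thus a union of at most two intervals contained in cells. Therefore $D_{j_\infty}$ is bounded, and Lemma \ref{sync} gives the embedding. \qed

\vspace{1ex}
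\noindent\emph{Proof of Theorem \ref{B}}.
Let $Z,Z'$ be the aperiodic parts. By Proposition \ref{null} and Lemma \ref{CB}(2), each of them is unchanged, up to isomorphism, by adding a free flow without invariant measures.

(1) By Proposition \ref{universal}, the given flow is a union $Y_1\sqcup N$, where $Y_1$ embeds in $Z$ and $N$ is null. So it embeds in $Z\sqcup N\cong Z$.

(2) An isomorphism preserves ergodic measures and their entropies, so the conditions are necessary. Conversely, Proposition \ref{almost} gives $Z=Z_1\sqcup N$ and $Z'=Z'_1\sqcup N'$, with $Z_1\cong Z_1'$ and $N,N'$ null. Then
$$Z\cong Z\sqcup N'\cong Z_1'\sqcup N\sqcup N'=Z'\sqcup N\cong Z'.\qquad\qed$$

\noindent\emph{Proof of Corollary \ref{C}}.
Each closed orbit carries an invariant measure, so it lies in every full set. Thus the conditions are necessary.

Without focal points, freely homotopic closed geodesics have the same length, so only countably many periods occur. The points of least period $t$ form a flow isomorphic to the product of the circle $\R/t\Z$ with a standard Borel space, and such a space is determined by its cardinality. Hence equal length spectra give isomorphic periodic parts.

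A surface as in (1) has rank $1$ (cf.~\cite{LLW}), so it has exactly one measure of maximal entropy, and Theorem \ref{B} applies. In negative curvature the entropy is the exponential growth rate of the number of closed orbits, so it is determined by the length spectrum. This gives (2) and, by Theorem \ref{A}, also (3). \qed

\vspace{1ex}
\noindent\emph{Proof of Theorem \ref{D}}.
On $\{0,1\}^\Z$ let
$$r(\omega)=1+2^{-n(\omega)},\qquad n(\omega)=\inf\{i\geq0:\omega_i=1\},$$
with $2^{-\infty}=0$. This function is H\"older. The orbit of $(0^m1)^\infty$ has period $m+3-2^{-m}$, so the periods generate a dense subgroup of $\R$. The unique measure of maximal entropy is therefore Bernoulli (cf.~\cite{Ra,LLS}).

The horocycle flow $(Y,\psi)$ of a compact hyperbolic surface is free, minimal and topologically mixing, and it has zero entropy. By Theorem \ref{B}(1) it embeds in every flow considered there. Suppose that $f$ embeds it in our suspension.

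Let $A$ be the set of $y$ for which the current symbol of $f(y)$ is $1$. Every orbit spends an interval of time in $A$, so countably many translates of $A$ cover $Y$. By Baire's theorem, $A$ is comeager in some non-empty open set $O$. For a comeager set of $y$, every rational $s$ with $\psi^sy\in O$ satisfies $\psi^sy\in A$. By minimality, visits to $O$ have bounded gaps. So there is $m$ such that, for all $y$ in a comeager invariant Borel set, the sequence of $f(y)$ has no run of more than $m$ zeros.

On such sequences $r$ takes values in $2^{-m}\Z$. Writing $f(y)=(\omega,s)$, the function $\Phi(y)=\exp(2\pi i\,2^ms)$ therefore satisfies
$$\Phi(\psi^ty)=\exp(2\pi i\,2^mt)\,\Phi(y).$$
The Borel function $\Phi(y)/\Phi(y')$ is invariant under the topologically transitive flow $\psi\times\psi$, so it is constant on a comeager set. By the Kuratowski--Ulam theorem, $\Phi$ is constant on a comeager set as well. This is impossible, because the homeomorphism $\psi^{2^{-m-1}}$ changes the sign of $\Phi$. \qed

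\end{document}
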